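\documentclass[a4paper]{amsart}

\usepackage{amsthm, amsfonts, amssymb, amsmath, enumitem}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corol}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cExt}{\mathcal{E}xt}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\hh}{h}
\newcommand{\PP}{\mathbb P}
\newcommand{\bk}{{\boldsymbol k}}

\begin{document}

\title{Ulrich bundles on degenerate K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct special Ulrich bundles of rank $2$ on reducible and on
non-reduced K3 surfaces. They exist on all reduced K3 surfaces with
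hypersurface singularities or with at most nine components, whereas a K3
surface with ten components may carry no Ulrich bundle of any rank.
\end{abstract}

\keywords{Ulrich bundles, degenerations of K3 surfaces, K3 carpets}
\subjclass[2020]{14J60; 14J28; 13C14}

\maketitle

A coherent sheaf $\cE$ on a projective scheme $X$ of dimension $n$,
polarized by a divisor $H$, is called Ulrich when the twists
$\cE(-H),\ldots,\cE(-nH)$ have no cohomology. Such sheaves were used in
\cite{ESW} to write Chow forms as determinants and Pfaffians; a survey
can be found in \cite{Bea18}. By an Ulrich \emph{bundle} we always mean a
non-zero Ulrich sheaf which is locally free on the whole of $X$.

The question whether every embedded variety has an Ulrich sheaf was
raised in \cite{ESW}. A smooth complex surface has Ulrich bundles of rank
$2$ for all large multiples of a given polarization \cite{CH}. For a fixed
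polarization, Anghel \cite{Ang} recently found smooth complex surfaces
without Ulrich bundles; see \cite{Pin} for existence in positive
characteristic.

When the canonical bundle is trivial, rank $2$ is known to suffice for
abelian surfaces \cite{Bea16}, for smooth quartics \cite{CKM} and for K3
surfaces outside a Noether--Lefschetz locus \cite{AFO}. The result closest
to ours is due to Faenzi \cite[Theorem 1]{Fae}. It gives a simple Ulrich
bundle of rank $2$ and determinant $\cO_X(3H)$ on every \emph{integral},
possibly singular, K3 surface $X$, for every very ample $H$. The problem
of finding such bundles on reducible or non-reduced surfaces is left open
in \cite[Remark 2]{Fae}, already for quartics.

\medskip

This note deals with K3 surfaces that need not be integral. We extend
Faenzi's theorem to large classes of them, including all projective
Kulikov surfaces. We then show that the theorem does not hold for all
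reduced K3 surfaces, not even for smoothable ones, and that our bound on
the number of components is optimal (Theorem \ref{none}). Finally we
settle the problem for all quartic surfaces and, in characteristic zero,
for all K3 carpets (Theorem \ref{nonreduced}).

\medskip

Here is the precise setting. The base field $\bk$ is algebraically closed.
A \emph{K3 surface} is a projective Cohen--Macaulay scheme $X$ of pure
dimension $2$ with
\[
\omega_X\simeq\cO_X,\qquad \HH^0(\cO_X)=\bk,\qquad \HH^1(\cO_X)=0 .
\]
The divisor $H$ is very ample unless we say otherwise. By Serre duality
there is an integer $g$ with $\chi(\cO_X(tH))=(g-1)t^2+2$. An Ulrich bundle
is \emph{special} if it has rank $2$ and determinant $\cO_X(3H)$, and a
sheaf is \emph{simple} if its endomorphism ring is $\bk$. We say that $X$
has \emph{hypersurface singularities} if its Zariski tangent spaces have
dimension at most $3$. We abbreviate semi-log canonical to \emph{slc}, and
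we use this notion only in characteristic zero.

\begin{thm}\label{main}
A reduced K3 surface $X$ carries a simple special Ulrich bundle with
respect to $H$ in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ has at most nine irreducible components;
\item $H=mA$ with $A$ very ample and $m\ge 2$;
\item $X$ has hypersurface singularities;
\item $X$ is slc and a local complete intersection. In this case it is
enough that $H$ be ample.
\end{enumerate}
\end{thm}

As in \cite{Fae}, the proof combines Serre's construction with Mukai's
unobstructedness of simple bundles \cite{Muk}. In place of a projective
frame followed by an elementary modification, we use a scheme of length
$g+3$. It yields a bundle with a single section, which we remove by a
first order deformation. The main difficulty is then to share out $g+3$
points among the components of $X$. We reduce this to a system of
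inequalities, which we verify on a hyperplane section in the first three
cases and on the double curve in the last one.

\medskip

Put $V=\HH^0(\cO_X(H))$. We shall need the vanishing
\begin{equation}\label{van}
\HH^0(\cO_X(-H))=\HH^1(\cO_X(-H))=0,
\end{equation}
which implies $\dim V=g+1$. It holds whenever $X$ is reduced and $H$ is very
ample. Indeed, $X$ is connected in codimension one by \cite{Har}, so by
Bertini's theorems a general hyperplane section $C$ is reduced and
connected. Hence $\HH^0(\cO_X)\to\HH^0(\cO_C)$ is bijective, and
\eqref{van} follows from $\HH^1(\cO_X)=0$. If $X$ is slc and $H$ is ample,
\eqref{van} is Serre dual to Kodaira vanishing \cite[Theorem 1.8]{Fuj}.

Our first lemma does not require $X$ to be reduced.

\begin{lem}\label{serre}
Let $H$ be an ample divisor satisfying \eqref{van} on a K3 surface $X$. Let
$Z\subset X$ be a subscheme of length $g+3$, locally defined by two
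equations. Assume $\HH^0(\cI_{Z'}(H))=0$ for every $Z'\subset Z$ of length
$g+2$. Then $X$ carries a simple special Ulrich bundle.
\end{lem}

\begin{proof}
We first construct an extension
\begin{equation}\label{ext}
0\to\cO_X\xrightarrow{s}\cF\to\cI_Z(H)\to 0
\end{equation}
with $\cF$ locally free. At $z\in Z$ the two equations of $Z$ form a regular
sequence. So $\cO_{Z,z}$ is Gorenstein, and
$\cExt^1(\cI_Z(H),\cO_X)_z\simeq\cO_{Z,z}$ is generated by the class of the
Koszul complex. It is therefore enough that the class of \eqref{ext}
generate this module for each $z$. Serre duality gives an isomorphism of
$\HH^0(\cO_Z)$-modules
\[
\HH^0(\cExt^1(\cI_Z(H),\cO_X))\simeq\Ext^2(\cO_Z(H),\cO_X)
\simeq\HH^0(\cO_Z(H))^*,
\]
under which global extensions correspond to the functionals vanishing on
$V$. A functional is a generator at $z$ if and only if it is non-zero on
the one-dimensional socle of $\cO_Z(H)_z$. Our assumption says that $V$
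injects into $\HH^0(\cO_Z(H))$ and contains none of these socles. So a
general functional vanishing on $V$ has the required property.

The determinant of $\cF$ is $\cO_X(H)$ outside $Z$, hence everywhere, and
$\cF^*\simeq\cF(-H)$. From \eqref{ext} we get $\hh^0(\cF)=1$,
$\hh^2(\cF)=\hh^0(\cF^*)=0$ and $\chi(\cF)=2+(g+1)-(g+3)=0$. Thus
$\hh^1(\cF)=1$. Tensoring \eqref{ext} with $\cF^*$ gives
\[
0\to\cF^*\to\cEnd(\cF)\to\cF\otimes\cI_Z\to 0 .
\]
The first term has no sections and the last one is a subsheaf of $\cF$.
Hence $\cF$ is simple and $\HH^0(\cEnd(\cF))\to\HH^0(\cF\otimes\cI_Z)$ is
bijective. Therefore $\HH^1(\cF^*)\to\HH^1(\cEnd(\cF))$ is injective.
Dually, the following map is surjective, and in particular non-zero:
\begin{equation}\label{petri}
\HH^1(\cEnd(\cF))\to\HH^1(\cF),\qquad \xi\mapsto\xi\cup s .
\end{equation}

Next, $\cF$ is unobstructed, by Mukai's argument. The trace
$\HH^2(\cEnd(\cF))\to\HH^2(\cO_X)$ is dual to
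$\HH^0(\cO_X)\to\HH^0(\cEnd(\cF))$, so it is bijective in any
characteristic. It sends the obstruction to lifting an infinitesimal
deformation of $\cF$ to the obstruction to lifting its determinant. The
latter is zero, since $\HH^1(\cO_X)=0$ forces the determinant to be the
constant deformation of $\cO_X(H)$.

Write $\cF$ as a quotient of a sum of copies of $\cO_X(-mH)$, with
$\HH^1(\cF(mH))=0$. This quotient map lifts along any infinitesimal
deformation of $\cF$. So the Quot scheme is smooth at the corresponding
point $t_0$, and its tangent space surjects onto $\HH^1(\cEnd(\cF))$. A small
connected neighbourhood $S$ of $t_0$ is smooth and parametrizes simple
bundles $\cF_t$ with $\hh^0(\cF_t)\le1$ and $\hh^2(\cF_t)=0$. They have
determinant $\cO_X(H)$, because the Picard scheme of $X$ is discrete.

If $\hh^0(\cF_t)=1$ for all $t\in S$, then by Grauert's theorem $s$ extends
to the family near $t_0$, so \eqref{petri} is zero. As this is not the case,
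some $\cF_t$ has no sections. Since $\chi(\cF_t)=0$, it has no cohomology.
By Serre duality the same holds for $\cF_t^*\simeq\cF_t(-H)$, so $\cF_t(H)$
is the required bundle.
\end{proof}

Let now $X$ be reduced, with components $X_i$, $i\in I$. For $J\subset I$,
let $V_J\subset V$ be the space of sections vanishing on $X_i$ for all
$i\notin J$, and put $v(J)=\dim V_J$. We have
\begin{equation}\label{super}
V_J\cap V_K=V_{J\cap K},\qquad V_J+V_K\subset V_{J\cup K}.
\end{equation}
Given integers $(n_i)_{i\in I}$, we write $n(J)=\sum_{i\in J}n_i$. In the
next two lemmas $H$ is any ample divisor satisfying \eqref{van}. Their
proofs use standard arguments on supermodular functions; the first one
amounts to Rado's theorem on independent transversals \cite{Rad}.

\begin{lem}\label{points}
Assume there are integers $n_i\ge0$ such that $n(I)\le g+3$ and
$n(J)\ge v(J)+1$ whenever $v(J)>0$. Then $X$ carries a simple special
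Ulrich bundle.
\end{lem}

\begin{proof}
We claim the following. Let $W\subset V$ be a subspace and let $m_i\ge 0$ be
integers with $\dim(W\cap V_J)\le m(J)$ for all $J$. If we pick $m_i$
general points on each $X_i$, then no non-zero element of $W$ vanishes at
all of them.

The conclusion is an open condition on the points, so it is enough to
find one configuration. We use induction on $m(I)$, the case $m(I)=0$ being
clear. Fix $i$ with $m_i>0$. By \eqref{super}, the sets $J\ni i$ with
$\dim(W\cap V_J)=m(J)$ are closed under intersection. If there are any, let
$J_0$ be the smallest one. Then $W\cap V_{J_0}$ is strictly larger than
$W\cap V_{J_0\setminus\{i\}}$, so some element of it is non-zero at a general
point $x\in X_i$. Whether or not $J_0$ exists, the hypothesis thus remains
true if we lower $m_i$ by one and replace $W$ with its subspace of sections
vanishing at a general $x\in X_i$. This proves the claim.

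Increasing some $n_i$, we may assume $n(I)=g+3$. Let $Z$ consist of $n_i$
general points of each $X_i$. These are smooth points of $X$. If any one of
them is removed, the claim applies to the remaining ones with $W=V$. So $Z$
satisfies the assumptions of Lemma \ref{serre}.
\end{proof}

A \emph{subsurface} is a reduced union $Y=\bigcup_{i\in J}X_i$ with
$J\neq\emptyset$. We then write $V_Y=V_J$ and $v(Y)=v(J)$, and we let $Y'$ be
the union of the other components. A \emph{decomposition} of $X$ is an
expression $X=Y_1\cup\cdots\cup Y_\ell$ as a union of subsurfaces, no two of
which have a common component.

\begin{lem}\label{partition}
Assume that every decomposition of $X$ with $\ell\ge2$ satisfies
\begin{equation}\label{star}
\sum_{j=1}^{\ell}\bigl(v(Y_j)+1\bigr)\le g+3 .
\end{equation}
Then $X$ carries a simple special Ulrich bundle.
\end{lem}

\begin{proof}
Note that \eqref{star} also holds for $\ell=1$. Among the integer vectors
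with $n(J)\ge v(J)+1$ for all $J\ne\emptyset$, choose one with $n(I)$
minimal. Call a non-empty set $J$ tight if $n(J)=v(J)+1$. By minimality each
$i$ lies in a tight set. If two tight sets $J$ and $K$ meet, \eqref{super}
gives
\[
n(J\cup K)+n(J\cap K)=v(J)+v(K)+2\le v(J\cup K)+v(J\cap K)+2,
\]
so $J\cup K$ is tight. Hence the maximal tight sets form a partition of
$I$. Now \eqref{star} gives $n(I)\le g+3$, and Lemma \ref{points} applies.
\end{proof}

To check \eqref{star} when $H$ is very ample, fix a general hyperplane
section $C$. For a subsurface $Y$, let $\delta(Y)$ be the length of the
scheme $C\cap Y\cap Y'$; in particular $\delta(X)=0$. To a decomposition we
attach the number
\[
\sigma=\sum_{j=1}^{\ell}\bigl(4-\delta(Y_j)\bigr).
\]
The first assertion below is the familiar $3$-connectedness of canonically
embedded curves, cf. \cite{CFHR}.

\begin{lem}\label{delta}
If $Y\ne X$, the scheme $C\cap Y\cap Y'$ fails to impose independent
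conditions on $V$. In particular $\delta(Y)\ge3$. Moreover, if
$\sigma\le 9$ for all decompositions, then \eqref{star} holds for all
decompositions.
\end{lem}

\begin{proof}
Put $C_Y=C\cap Y$ and $\Delta=C_Y\cap C_{Y'}$. Since $C$ is reduced and
$\omega_C\simeq\cO_C(H)$, the ideal of $C_{Y'}$ in $C$ is
$\cHom(\cO_{C_Y},\cO_C)\simeq\omega_{C_Y}(-H)$. It maps isomorphically onto
the ideal of $\Delta$ in $C_Y$, whence an exact sequence
\[
0\to\omega_{C_Y}\to\cO_{C_Y}(H)\to\cO_\Delta(H)\to0 .
\]
The space $\HH^1(\cO_{C_Y}(H))$ is dual to $\HH^0(\cI_{C_{Y'}/C})$, which
vanishes as $C$ is connected. So $\HH^0(\cO_\Delta(H))$ surjects onto
$\HH^1(\omega_{C_Y})\neq0$, and $V\to\HH^0(\cO_\Delta(H))$ is not surjective.
As $H$ is very ample, this forces $\delta(Y)\ge3$.

The same sequence gives $2\chi(\omega_{C_Y})=\deg Y-\delta(Y)$. The equation
of $C$ does not vanish on $Y'$, so $V_Y$ injects into
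$\HH^0(\omega_{C_Y})$. Each $C\cap X_i$ is irreducible, so the connected
components of $C_Y$ are the sections of subsurfaces $T_1,\ldots,T_c$. We
obtain
\[
2\bigl(v(Y)+1\bigr)\le 2\sum_{a=1}^c\bigl(\hh^0(\omega_{C_{T_a}})+1\bigr)
=\deg Y+\sum_{a=1}^c\bigl(4-\delta(T_a)\bigr).
\]
Add these inequalities over the members of a decomposition with
$\ell\ge2$. The surfaces $T_a$ that occur form again a decomposition, so
$2\sum(v(Y_j)+1)\le 2g-2+9$. This gives \eqref{star}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, cases \textup{(i)--(iii)}]
By Lemmas \ref{partition} and \ref{delta} it suffices to show
$\sigma\le9$. The trivial decomposition has $\sigma=4$, so let $\ell\ge2$. In
case (i) we have $\sigma\le\ell\le9$. In case (ii) every scheme of length $3$
imposes independent conditions on $V$, so $\delta(Y_j)\ge4$ and
$\sigma\le0$.

In case (iii), $X$ is locally a divisor in a smooth threefold, and so is
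every subsurface. Thus two subsurfaces without common components are
either disjoint or meet in a Cohen--Macaulay scheme of pure dimension
one, whose cycle is additive in each of the two subsurfaces.

Choose a decomposition with $\sigma$ maximal and, subject to this, with
$\ell$ minimal. We show that $\ell=1$. Assume $\ell\ge 2$ and put
$a_{jk}=\deg(Y_j\cap Y_k)$. Replacing $u\ge2$ of the $Y_j$ with their union
changes $\sigma$ by $2\sum a_{jk}-4(u-1)$, the sum running over the
unordered pairs among them. This change must be negative. For $u=2$ we get
$a_{jk}\le1$. For $u=4$ we get that no four of the $Y_j$ meet pairwise.

Since $\sigma>0$, some member $Y$ of the decomposition has $\delta(Y)=3$. It
meets exactly three other members, along lines $L_1,L_2,L_3$, not
necessarily distinct. The curve $\Gamma=Y\cap Y'$ has cycle $L_1+L_2+L_3$.
Apply $\cHom(-,\cO_X)$ to
\[
0\to\cO_X\to\cO_Y\oplus\cO_{Y'}\to\cO_\Gamma\to0 .
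\]
As $Y$ and $Y'$ are Cohen--Macaulay, we find
$\omega_\Gamma\simeq\cO_X/(\cI_{Y'}+\cI_Y)=\cO_\Gamma$.

Suppose that two of the lines, say $L_1$ and $L_2$, are disjoint. Exchanging
them if needed, we have $L_3\ne L_1$. In a neighbourhood of $L_1$, the curve
$\Gamma$ is then reduced and equal either to $L_1$ or to the union of $L_1$ and
an incident line. So $\omega_\Gamma$ has negative degree on $L_1$, which is
absurd. Hence the three lines meet pairwise. Then $Y$ and its three
neighbours meet pairwise, a contradiction.
\end{proof}

For the last case, and for the rest of the note, we attach to a subscheme
$D\subset X$ of dimension at most one the integer
\[
e(D)=\chi(\cO_D)+\chi(\cO_D(H))=2\chi(\cO_D)+H\cdot D .
\]
We use two results of Fujino. Let $X$ be an slc K3 surface, $H$ an ample
divisor and $D$ a reduced union of components of the non-normal locus.
Then $\HH^1(\cI_D(H))=0$ by \cite[Theorem 1.11]{Fuj}, and $D$ is seminormal
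by \cite[Theorem 1.13]{Fuj}.

\begin{lem}\label{double}
Let $X$ be slc and $H$ be ample. Given a decomposition with $\ell\ge2$, let
$D$ be the reduced union of the curves lying on two distinct $Y_j$. Then
\[
\sum_{j=1}^{\ell}\bigl(v(Y_j)+1\bigr)\le g+2+\hh^0(\cO_D)-e(D).
\]
\end{lem}

\begin{proof}
The sum of the ideals $\cI_{Y_j'}$ is direct and is contained in $\cI_D$. It
has finite colength there, since $X$ has double normal crossings in
codimension one. Each $\HH^2(\cI_{Y_j'})$ is dual to
$\Hom(\cI_{Y_j'},\cO_X)\ne0$. Hence $\hh^2(\cI_D)\ge\ell$, so
$\ell\le\hh^1(\cO_D)+1$. On the other hand $\HH^1(\cI_D(H))=0$ gives
\[
\sum_j v(Y_j)\le\hh^0(\cI_D(H))=g+1-\hh^0(\cO_D(H))\le g+1-\chi(\cO_D(H)).
\]
It remains to add the two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, case \textup{(iv)}]
We recall the local structure of $X$ from \cite[Theorem 4.21]{KSB} and
\cite[\S1]{SB}. A non-normal point is a double normal crossing point, a
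pinch point or a degenerate cusp. In the first two cases the non-normal
locus $N$, and the conductor curve on the normalization, are smooth. At a
degenerate cusp where $X$ has $r$ analytic branches, $N$ has $r$ branches
too. The $r$ points above it on the normalization are smooth or cyclic
quotient points, and they are nodes of the conductor. A degenerate cusp of
multiplicity $\mu\ge3$ has embedding dimension $\mu$. If it is a complete
intersection then $\mu\ge2^{\mu-2}$, so $\mu\le 4$. In our case, therefore,
$r\le4$.

Take $D$ as in Lemma \ref{double}. By Lemma \ref{partition} it is enough to
prove $e(D)\ge\hh^0(\cO_D)-1$. We show that every connected component $D_0$
of $D$ has $e(D_0)\ge0$, and that equality forces $D_0=D$.

Let $\Gamma$ be an irreducible component of $D_0$, of geometric genus
$\gamma_\Gamma$, and let $b_\Gamma$ be the total number of its branches at
degenerate cusps. Since $\Gamma$ lies on two components of $X$, the two
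conductor curves above it map birationally onto it. The residue of a
generator of $\omega_X$ along either of them is a $1$-form on the
normalization of $\Gamma$, without zeros, whose poles are simple and
correspond to these $b_\Gamma$ branches. Thus
$b_\Gamma=2-2\gamma_\Gamma\le2$. For a degenerate cusp $x\in D_0$, let
$s_x\le4$ be the number of branches of $D_0$ at $x$. Using seminormality,
$H\cdot\Gamma\ge1$ and $\sum b_\Gamma=\sum s_x$, we get
\[
e(D_0)=\sum_\Gamma(b_\Gamma+H\cdot\Gamma)-2\sum_x(s_x-1)
\ge\sum_\Gamma\Bigl(1-\frac{b_\Gamma}{2}\Bigr)
+\sum_x\Bigl(2-\frac{s_x}{2}\Bigr)\ge0 .
\]

Assume $e(D_0)=0$. Then $b_\Gamma=2$ and $s_x=4$ for all $\Gamma$ and $x$. In
particular $D_0$ is a connected component of $N$. Let $X_i$ contain a
component of $D_0$. The preimage of $D_0$ in the normalization $X_i^\nu$ is a
union of connected components of the conductor, each of which is a cycle
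of rational curves.

On the minimal resolution $S$ of $X_i^\nu$, the generator of $\omega_X$
defines an effective divisor $B_S\in|-K_S|$. Its image in $X_i^\nu$ is the
conductor, together with finitely many points at most. As $B_S\ne0$, the
surface $S$ is birationally ruled. It contains a cycle of rational curves,
which is impossible on an irrational ruled surface. Hence
$\HH^1(\cO_S(-B_S))=\HH^1(\omega_S)=0$, so $B_S$ is connected. Thus the
conductor on $X_i^\nu$ is connected, and every component of $N$ lying on
$X_i$ belongs to $D_0$. As $X$ is connected in codimension one, we conclude
that $N=D_0$, whence $D=D_0$.
\end{proof}

\bigskip

It is natural to hope that Theorem \ref{main} holds for all reduced K3
surfaces. The next lemma gives an obstruction. It says that the structure
sheaf of \emph{every} one-dimensional hyperplane section has to be
semistable, and it is an instance of the usual principle that vanishing of
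cohomology forces semistability.

\begin{lem}\label{obstruction}
Let $X$ be a K3 surface carrying an Ulrich bundle of some rank. Let $C$ be
the section of $X$ by a hyperplane containing no component of
$X_{\mathrm{red}}$. Then $e(D)\ge0$ for every closed subscheme $D\subset C$.
\end{lem}

\begin{proof}
Let $\cE$ be an Ulrich bundle of rank $r$ and put $\cF=\cE(-H)$. As $\cF$
and $\cF(-H)$ have no cohomology, $\HH^1(\cF|_C)=0$. Since $C$ is a curve,
$\HH^1(\cF|_D)=0$, so $\chi(\cF|_D)\ge0$. By Serre duality the same argument
applies to $\cF^*(H)$. Riemann--Roch on $D$ now gives
\[
r\,e(D)=\chi(\cF|_D)+\chi(\cF^*(H)|_D)\ge0 .\qedhere
\]
\end{proof}

Together with Lemma \ref{double}, this yields a finite test.

\begin{corol}\label{test}
Let $X\subset\PP^g$ be a reducible slc K3 surface. Let $e_X$ be the minimum
of $e(D)$ over the reduced curves $D\neq\emptyset$ each of whose components
lies on two components of $X$.
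\begin{enumerate}[label=\textup{(\roman*)}]
\item If $e_X>0$, then $X$ carries a simple special Ulrich bundle.
\item If $e_X<0$ and no subsurface $Y\ne X$ spans $\PP^g$, then $X$ carries
no Ulrich bundle.
\end{enumerate}
\end{corol}

\begin{proof}
In case (i), the curve of Lemma \ref{double} satisfies
$e(D)\ge\hh^0(\cO_D)$, so Lemma \ref{partition} applies. In case (ii), pick
a non-zero $f_i\in V_{X_i}$ for each $i$. Then $\sum f_i$ vanishes on all the
curves $D$ in question, and on no component of $X$. We conclude by Lemma
\ref{obstruction}.
\end{proof}

The obstruction does occur. The second example below shows that nine
cannot be replaced with ten in Theorem \ref{main}(i), and that the
complete intersection hypothesis cannot be dropped from Theorem
\ref{main}(iv).

\begin{thm}\label{none}
There are reduced K3 surfaces of each of the following kinds which carry
no Ulrich bundle, of any rank, with respect to the hyperplane class:
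\begin{enumerate}[label=\textup{(\roman*)}]
\item a union of $2g-2$ planes in $\PP^g$, for every $g\ge16$;
\item a union of ten smooth cubic surfaces in $\PP^{16}$, which is a local
complete intersection outside two points and is slc in characteristic
zero;
\item a union of $144$ planes which is a flat limit of smooth K3 surfaces.
\end{enumerate}
\end{thm}

\begin{proof}
A triangulation $\Sigma$ of the $2$-sphere with $g+1$ vertices defines a
Stanley--Reisner surface $X_\Sigma\subset\PP^g$, with one coordinate for each
vertex and one coordinate plane for each triangle. Its coordinate ring is
Gorenstein with $a$-invariant zero \cite[Chapter 5]{BH}, so $X_\Sigma$ is a
K3 surface. A subgraph of $\Sigma$ with $p$ vertices and $q$ edges defines a
union $D$ of coordinate lines with $\chi(\cO_D)=p-q$. Hence
\begin{equation}\label{graph}
e(D)=2p-q .
\end{equation}

(i) Start from the boundary $T$ of a pentagonal bipyramid, which has $7$
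vertices, $15$ edges and $10$ triangles. Cut each triangle into three by
adding a vertex inside it. This gives a triangulation $\Sigma_0$ with $17$
vertices. Cutting further triangles in the same way, one at a time, we
reach a triangulation $\Sigma$ with any number $g+1\ge17$ of vertices. Every
triangle of $\Sigma$ has a new vertex. So the sum of the new coordinates
vanishes on no plane of $X_\Sigma$, while it vanishes on the curve $D$ given
by the edges of $T$. By \eqref{graph} we have $e(D)=-1$, and Lemma
\ref{obstruction} applies.

\smallskip

(ii) Use coordinates $x_a$ and $y_\tau$ on $\PP^{16}$, indexed by the
vertices and by the triangles of $T$. For $\tau=\{a,b,c\}$, consider in the
$\PP^3$ with coordinates $x_a,x_b,x_c,y_\tau$ the cubic surface
\[
S_\tau:\quad x_ax_bx_c=y_\tau\,q_\tau(x_a,x_b,x_c,y_\tau),
\]
where $q_\tau$ is a general quadratic form. It is smooth, by inspection
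along $y_\tau=0$ and by Bertini's theorem elsewhere. Let $X$ be the reduced
union of the $S_\tau$.

The ideal of $X$ contains the ten cubic equations above. It also contains
all minimal generators of the ideal of $X_{\Sigma_0}$, except the ten
monomials $x_ax_bx_c$. So its initial ideal, for a reverse lexicographic
order with the $y_\tau$ last, contains the ideal of $X_{\Sigma_0}$. The latter
is radical and unmixed, and both define surfaces of degree $30$, so they
are equal. By semicontinuity of Betti numbers the coordinate ring of $X$ is
Gorenstein, and its Hilbert series shows that its $a$-invariant is zero.
Thus $X$ is a K3 surface. The form $\sum y_\tau$ vanishes on the curve $D$ of
(i) and on no $S_\tau$, so $X$ has no Ulrich bundle.

Away from the seven points given by the vertices of $T$, the surface $X$ is
smooth or has double normal crossings. At the point given by $a$, put
$x_a=1$. On $S_\tau$ we can express $y_\tau$ as $x_bx_c$ times a power series
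in $x_b,x_c$. This relation also holds on the other branches, where both
sides vanish. So $X$ is formally isomorphic to the cone over a cycle of $r$
coordinate lines, $r$ being the valence of $a$. Such a cone is slc, and it
is a complete intersection for $r=4$. Five vertices of $T$ have valence $4$
and two have valence $5$.

\smallskip

(iii) Let $X_0\subset\PP^3$ be the union of the four coordinate planes,
embedded by sextic monomials. It is a flat limit of smooth K3 surfaces and
has Hilbert polynomial $72t^2+2$. Its components are the toric surfaces of
the four faces of the simplex $\{a_i\ge0,\ \sum_{i=0}^3a_i=6\}$.

On each face, mark the permutations of $(2,2,2)$, $(4,1,1)$, $(3,3,0)$ and
$(6,0,0)$, and give these ten points the heights $\sum a_i^2$. The induced
regular triangulation has twelve triangles, obtained by permuting the
coordinates in
\[
\{(2,2,2),(4,1,1),(3,3,0)\}\qquad\text{and}\qquad
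\{(6,0,0),(4,1,1),(3,3,0)\}.
\]
The first triangle contains one more lattice point, $(3,2,1)$, in its
interior. The second one contains two more, $(5,1,0)$ and $(4,2,0)$, on the
boundary of the face. Place all unmarked points at the same small distance
below the graph of the convex piecewise linear function just defined. Each
triangle is then cut into three unimodular ones, each having an unmarked
vertex. The heights agree on adjacent faces, and we get a triangulation
$\Sigma$ of the sphere with $144$ triangles.

Under the one-parameter subgroup given by the heights, each component of
$X_0$ degenerates to the union of the planes of its triangulation
\cite[Theorem 8.3 and Corollary 8.9]{Stu}. So the flat limit of $X_0$
contains $X_\Sigma$. The two have the same Hilbert polynomial, hence they are
equal. Therefore $X_\Sigma$ is a flat limit of smooth K3 surfaces.

There are $4+12+6+4=26$ marked vertices. They are joined by $60$ edges of
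$\Sigma$, namely $15$ inside each face. The corresponding curve $D$ has
$e(D)=-8$ by \eqref{graph}. The sum of the unmarked coordinates vanishes on
$D$ and on no plane of $X_\Sigma$, so Lemma \ref{obstruction} applies again.
\end{proof}

\bigskip

We finally turn to non-reduced surfaces, where divisibility of $c_2$ gives
a further obstruction. A \emph{K3 carpet}, cf. \cite{GP}, is a K3 surface
$X$ such that $Y=X_{\mathrm{red}}$ is smooth and the ideal $\cI_Y$ has square
zero and is invertible on $Y$.

\begin{thm}\label{nonreduced}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item A quartic surface in $\PP^3$ carries a special Ulrich bundle if and
only if it is not a quadruple plane.
\item In characteristic zero, a K3 carpet $X$ supported on $Y$ carries a
special Ulrich bundle with respect to a very ample divisor $H$ if and only
if $K_Y\cdot H$ is even and non-positive.
\end{enumerate}
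In both cases the bundle can be chosen simple.
\end{thm}

\begin{proof}
(i) Here $g=3$ and \eqref{van} holds. Reduced quartics are covered by
Theorem \ref{main}. Suppose $X$ has a component of multiplicity
$m\in\{2,3\}$. Take $6/m$ general lines and, on each of them, a connected
component of length $m$ of its intersection with $X$. The union $Z$ of these
schemes has length $6$ and is locally defined in $X$ by two equations. A
plane through a subscheme of $Z$ of length $5$ would contain two of the
lines, which are skew. So Lemma \ref{serre} applies.

If $X$ is a quadruple plane supported on $P$, then $\cO_X$ is filtered with
quotients $\cO_P(-a)$, $0\le a\le3$. For a bundle $\cF$ of rank $2$ and
determinant $\cO_X(H)$, Riemann--Roch on $P$ gives
\[
\chi(\cF)=\chi(\cO_X\oplus\cO_X(H))-4c_2(\cF|_P)=6-4c_2(\cF|_P)\neq0 .
\]
Hence $\cF(H)$ is not Ulrich.

\smallskip

(ii) We have $\cI_Y=\cHom(\cO_Y,\cO_X)\simeq\omega_Y$, whence an exact
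sequence
\begin{equation}\label{carpet}
0\to\omega_Y\to\cO_X\to\cO_Y\to0 .
\end{equation}
It gives $\HH^1(\omega_Y)=0$, so $\HH^1(\cO_Y)=0$. Put $d=(H|_Y)^2=g-1$ and
$\kappa=K_Y\cdot H$. A general hyperplane section $D$ of $Y$ has genus $p$
with $2p-2=d+\kappa$.

Suppose $\cF(H)$ is a special Ulrich bundle. Lemma \ref{obstruction} gives
$-\kappa=e(D)\ge0$. As in (i), we have $0=\chi(\cF)=g+3-2c_2(\cF|_Y)$. So $d$
is even, and hence so is $\kappa$.

Conversely, let $\kappa$ be even and non-positive. We check that
$\HH^1(\cO_Y(H))=0$. This is clear if $\cO_D(H)$ is non-special. Otherwise
$d\ge2p-2$ forces $\cO_D(H)\simeq\omega_D$. Then Max Noether's theorem and
$\HH^1(\cO_Y)=0$ show that $\HH^0(\cO_Y(tH))\to\HH^0(\cO_D(tH))$ is
surjective for all $t\ge1$. So $\HH^1(\cO_Y(H))$ injects into
$\HH^1(\cO_Y(tH))$ for all $t\ge 1$, and it vanishes. Also
$\HH^2(\cO_Y(H))=0$ because $\kappa<d$. Now \eqref{carpet}, Kodaira vanishing
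and Serre duality give \eqref{van}. Setting $n=d/2+1$ and
$V_1=\HH^0(\omega_Y(H))\subset V$, we have $\dim V=2n$ and
$\dim V_1=p\le n$.

Consider the subschemes $\zeta\subset X$ of length $2$ supported at one point
and not contained in $Y$. They form an irreducible family. Each of them is
defined by two equations, which lift a regular system of parameters of $Y$.
Let $W\subset V$ satisfy $\dim W\le2u$ and $\dim(W\cap V_1)\le u$, with
$u\ge1$. We claim that, for general $\zeta$, the subspace $W'$ of sections of
$W$ vanishing on $\zeta$ satisfies the same bounds with $u-1$ in place of
$u$.

Assume first $W\cap V_1\ne0$. A non-zero element of $W\cap V_1$ vanishes at
the support of $\zeta$ but not on $\zeta$, so $\dim(W'\cap V_1)\le u-1$. If
$W\subset V_1$ we are done. If not, some element of $W$ is non-zero at the
support of $\zeta$, so $W'$ has codimension $2$ in $W$. Assume next
$W\cap V_1=0$. Then $W$ injects into $\HH^0(\cO_Y(H))$. In characteristic
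zero a non-constant rational function on $Y$ has non-zero differential, so
$\dim W'=\max(\dim W-2,0)$. This proves the claim.

By induction, no non-zero element of $V$ vanishes on $n$ general schemes
$\zeta$. Let $Z$ be the union of $n+1$ general ones. It has length
$d+4=g+3$, and each subscheme of length $g+2$ contains $n$ of them. We
conclude by Lemma \ref{serre}.
\end{proof}

For instance, in characteristic zero a K3 carpet on a smooth rational
normal scroll in $\PP^g$ has a special Ulrich bundle exactly when $g$ is odd.

\begin{rmk}
By Theorem \ref{nonreduced}, the union of two distinct double planes has an
Ulrich bundle of rank $2$. This corrects the last assertion of
\cite[Remark 2]{Fae}, according to which the rank should be divisible by
$4$. The result of \cite{BHMP} invoked there concerns a single double
plane, and the restriction of an Ulrich bundle to one of the two double
planes need not be Ulrich.
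\end{rmk}

\begin{rmk}
The subdivision used in Theorem \ref{none}(i) is the classical way of
producing non-Hamiltonian polyhedra. Conversely, $X_\Sigma$ has a special
Ulrich bundle as soon as the vertices of $\Sigma$ are covered by at most two
disjoint paths. Indeed, choose a triangle containing each edge of the
paths, and one containing each of the two ends of each path. Counted with
repetitions, these are at most $g+3$ triangles, and any set of $u\ge1$
vertices meets at least $u+1$ of them. Since $V_J$ is spanned by the
coordinates of the vertices all of whose triangles belong to $J$, Lemma
\ref{points} applies. By Whitney's theorem \cite{Whi}, a triangulation
without separating triangles has a Hamiltonian cycle. So every $X_\Sigma$
whose ideal is generated by quadrics has a special Ulrich bundle.
\end{rmk}

\begin{rmk}
Theorem \ref{none} is about locally free sheaves: a union of planes always
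has an Ulrich sheaf, namely the sum of the structure sheaves of the planes.
Our results stop short of a classification of the K3 surfaces having an
Ulrich bundle. In particular we do not decide the case $e_X=0$ of Corollary
\ref{test}, nor whether every reduced K3 surface which is a local complete
intersection has a special Ulrich bundle.
\end{rmk}

\end{document}
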